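\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathcal{T}}
\title{Chain-permutations of optimal growth\\ in the divisor graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A \emph{chain-permutation} is a bijection $f:\N^*\to\N^*$ in which, of any two consecutive values, one divides the other. It is thus a Hamiltonian path of the divisor graph. Reaching the least unused integer through a product, as in
$$1-2-6-3-12-4-20-5-\cdots,$$
leads to quadratic growth. Mazet and Saias \cite{MS} constructed a chain-permutation with $f(n)\ll n(\log n)^2$. The following result gives the optimal order of growth, together with the optimal lower bound and a stronger divisibility property.

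\begin{theorem}
For every integer $r\ge1$ there are constants $c_1,c_2>0$ and a chain-permutation $f$ such that
$$c_1\sqrt{n\log n}\le f(n)\le c_2\,n\log n\qquad(n\ge2),$$
and such that any $r+1$ consecutive values of $f$ are totally ordered by divisibility.
\end{theorem}

The lower bound means that each integer $m\ge2$ is reached within $O(m^2/\log m)$ steps. No bound of this kind is stated in \cite{MS}.

The question comes from a problem on least common multiples, which we write in square brackets. In 1983, Erd\H{o}s, Freud and Hegyv\'ari (Theorem 3 of \cite{EFH}) found a permutation of $\N^*$ with
$$[f(n),f(n+1)]\le n\exp\{O(\sqrt{\log n}\,\log\log n)\}.$$
Chen and Ji \cite{CJ} lowered the exponent to $(2\sqrt2+o(1))\sqrt{\log n\log\log n}$, and \cite{MS} gives the bound $O(n(\log n)^2)$. Tenenbaum \cite{TEN} conjectured that $n(\log n)^{1+o(1)}$ is attainable, while Saias (Theorem 3 of \cite{AEDD}) showed that $o(n\log n)$ is not. Theorem 1 implies the conjecture for any fixed number of consecutive terms, with control of the inverse.

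\begin{corollary}
For every $r\ge1$ there is a permutation $f$ of $\N^*$ such that, for $n\ge2$,
$$[f(n),\dots,f(n+r)]\ll n\log n\qquad\text{and}\qquad f^{-1}(n)\ll n^2/\log n.$$
\end{corollary}

We solve the same problem in every dimension $d\ge1$. The exponent of the logarithm then depends on $d$, and is defined as follows. Let $D(x,y)$ count the integers $p_1\cdots p_k\le x$ whose prime factors $p_1\ge\dots\ge p_k$ satisfy $p_j\le y\,(p_{j+1}\cdots p_k)^{1/d}$ for all $j$. There are $\lambda=\lambda(d)>0$ and $y_0=y_0(d)\ge2$ such that
\begin{equation}\label{SW}
D(x,y)\asymp x\Big(\frac{\log y}{\log x}\Big)^{\lambda}\qquad(x\ge y\ge y_0).
\end{equation}
For $d=1$ this is Saias's estimate for integers with dense divisors (Theorem 1 of \cite{EDD1}), and $\lambda(1)=1$. The general case is due to Sarajian and Weingartner (Theorems 3 and 4 of \cite{SW}, where the exponent is called $\lambda_{1/d}$). One has $\lambda(2)=2.46\ldots$ and $\lambda(3)=4.20\ldots$

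Let $V$ be $\N^d$ or $\Z^d$, let $|v|$ be the sup norm, and put
$$H(v)=(|v|+2)^d\big(\log(|v|+2)\big)^{\lambda(d)}.$$

\begin{theorem}
For all integers $d,r\ge1$ there is a bijection $f:V\to\N^*$ such that one of $f(u)$, $f(v)$ divides the other whenever $|u-v|\le r$, and
$$\sqrt{H(v)}\ll f(v)\ll H(v)\qquad(v\in V).$$
\end{theorem}

Neither bound can be improved, even if divisibility is required only between \emph{neighbours}, that is, points at Euclidean distance $1$.

\begin{theorem}
\textup{(i)} For $R\ge2$ and any injection $f:\{1,\dots,R\}^d\to\N^*$, there are neighbours $u,v$ with
$$[f(u),f(v)]\gg R^d(\log R)^{\lambda(d)}.$$

\textup{(ii)} Let $f:V\to\N^*$ be a bijection with $f(v)=O(H(v))$, such that of any two values at neighbours one divides the other. Then
$$\liminf_{|v|\to\infty}f(v)/\sqrt{H(v)}<\infty.$$
\end{theorem}

In particular, the largest grid $\{1,\dots,R\}^d$ contained in the divisor graph of $[1,x]$ has $\asymp x/(\log x)^{\lambda(d)}$ vertices. For $d=1$, this statement and Theorem 3(i) are due to Saias \cite{AEDD}. We determine orders of magnitude only, not the best constants.

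Our construction groups the integers recursively by their largest prime factors, like the finite chains of Tenenbaum \cite{TEN} and Saias (see \cite{EGD5}, which also treats chains of integers in $(\sqrt x,x]$). Here the groups occupy nested cubes. The walls between the cubes are labelled by means of a reflected Gray code, and markers prevent collisions between different scales. The idea of inserting a missing integer among multiples of itself comes from \cite{MS}. For Theorem 3(i) we cut the grid into pieces according to large prime factors, as is done for chains in \cite{AEDD}, and apply an isoperimetric inequality. Apart from classical estimates, the only arithmetic input is \eqref{SW}, and Theorem 1 needs it only for $d=1$.

\section{Notation}

The integers $d$ and $r$ are fixed, and implied constants may depend on them. The letter $p$ denotes a prime. We write $P^+(n)$ and $P^-(n)$ for the greatest and least prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$. The number $\Psi(t,y)$ of $n\le t$ with $P^+(n)\le y$ satisfies
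\begin{equation}\label{psi}
\Psi(t,y)\ll t\,e^{-\log t/(2\log y)}\quad(t\ge y\ge2),\qquad \Psi(t,t^\varepsilon)\gg_\varepsilon t\quad(t\ge1)
\end{equation}
(see Chapter III.5 of \cite{TENB}).

Let $n=p_1\cdots p_k$ with $p_1\ge\dots\ge p_k$. The \emph{prefixes} of $n$ are the products $p_1\cdots p_j$ ($0\le j\le k$), and its \emph{steps} are the pairs $(p_1\cdots p_{j-1},p_j)$ ($1\le j\le k$). Put $F(1)=1$ and
$$F(n)=\max\{mp^{d+1}:(m,p)\text{ a step of }n\}\qquad(n\ge2).$$
For $d=1$ this is the Schinzel--Szekeres function. For $x,z,t\ge1$ put
$$A(x,z)=\#\{n\le x/z:F(n)\le x\},$$
$$\Phi(x)=\frac{x}{(\log3x)^\lambda},\qquad E(t)=\exp\{(\log t)^{2/3}\}.$$

Let $s_i=2^{i(i+1)/2}$, so that $s_0=1$ and $s_i=2^is_{i-1}$. A \emph{cube of level} $i$ is a set $Q=s_iu+\{0,\dots,s_i-1\}^d$ with $u\in\Z^d$. Its interior is $Q^\circ=s_iu+\{1,\dots,s_i-2\}^d$ and its boundary is $Q\setminus Q^\circ$. Integer parts of vectors are taken coordinatewise.

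A \emph{cell} is a nonempty subset of $V$ of diameter at most $1$ for the sup norm. For $g:V\to\N^*$ and a cell $X$, we write $g(X)$ for the least common multiple of the $g(v)$, $v\in X$. We call $g$ a \emph{draft} if
\begin{itemize}
\item[(D1)] $g(X)\ll H(v)$ and $g(X)\ll g(v)\sqrt{H(v)}$, for all cells $X$ and all $v\in X$;
\item[(D2)] the number of cells $X$ for which $g(X)$ has a given odd part is $O(1)$.
\end{itemize}
Changing finitely many values of a draft leaves it a draft.

\section{Proof of Theorems 1 and 2}

Theorem 1 is the case $V=\N$ of Theorem 2, with $n=v+1$. To prove Theorem 2 we construct a draft (parts a to d), adapt it so that every integer can be inserted (part e), and turn it into a bijection (part f).

\subsection*{a) A tree of integers with dense divisors}

\begin{lemma}\label{count}
For $x,z\ge1$ we have $A(x,z)\ll\Phi(x)/\Phi(z)$ and $A(x,1)\gg\Phi(x)$.
\end{lemma}

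\begin{proof}
The integers counted by $D(x,y)$ are the $n\le x$ with $F(n)\le y^dn$. By \eqref{SW}, and trivially if $y>x$, we have $D(x,y)\ll x(\log y/\log xy)^\lambda$ for $x\ge1$, $y\ge y_0$. If $F(n)\le x$ and $x/(2Z)<n\le x/Z$, then $n$ is counted by $D(x/Z,y_0Z)\ll\Phi(x)/\Phi(Z)$. Summing over $Z=2^jz\le x$ gives the first bound. The second follows from $A(x,1)\ge\max\{1,D(x/y_0^d,y_0)\}$.
\end{proof}

Let $T$ be a large parameter. When $x$ and $m$ are given, we always write $t=x/m$. Call a pair $(m,p)$ \emph{critical} if
$$F(m)\le x,\qquad t>T,\qquad p\le P^-(m),\qquad t/E(t)<p^{d+1}\le tE(t).$$

\begin{lemma}\label{sums}
As $T\to\infty$ we have, uniformly for $x\ge1$,
\begin{gather}
\sum_{F(m)\le x,\ t>T}t\exp\{-\tfrac12(\log t)^{1/3}\}=o(\Phi(x)),\label{sum1}\\
\sum_{(m,p)\ \mathrm{critical}}\Phi(t/p)=o(\Phi(x)).\label{sum2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{count}, the terms of \eqref{sum1} with $z<t\le2z$ contribute
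$$\ll\Phi(x)(\log z)^\lambda\exp\{-\tfrac12(\log z)^{1/3}\}.$$
It remains to sum over $z=2^jT$.

For \eqref{sum2}, put $c=1/(2d+2)$ and consider the critical pairs with $U<t\le U^2$, where $U\ge T$. For large $T$ they satisfy $t^c<p\le t^{3/4}$, and so $P^-(m)>U^c$. For fixed $m$, Mertens' theorem gives $\sum1/p\ll(\log U)^{-1/3}$. Hence, by \eqref{psi},
$$\sum_p\Phi(t/p)\ll t(\log U)^{-\lambda-1/3}\ll\Psi(t,U^c)(\log U)^{-\lambda-1/3}.$$
As $m$ varies, the products $mk$ with $k\le t$ and $P^+(k)\le U^c$ are distinct. They satisfy $mk\le x$ and $F(mk)\le xU^{cd}\le xU$. Therefore
$$\sum_m\Psi(t,U^c)\le A(xU,U)\ll\Phi(x)(\log U)^\lambda.$$
These pairs thus contribute $\ll\Phi(x)(\log U)^{-1/3}$, and we sum over $U=T^{2^j}$.
\end{proof}

For $x>T$ we define a finite tree $\T(x)$ of integers, with root $1$. A node $m$ is \emph{terminal} if $t\le T$, and then it has no children. Otherwise its children, if any, are the integers $mp$ with
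\begin{equation}\label{child}
E(t)<p\le P^-(m),\qquad p^{d+1}\le t/E(t).
\end{equation}
Every node satisfies $F(m)\le x$, $t>\sqrt T$ and $P^-(m)>E(t)$. The \emph{level} of the node is the integer $i=i(t)$ with $s_{i+1}^d\le t<s_{i+2}^d$. Thus
\begin{equation}\label{level}
i\asymp\sqrt{\log t},\qquad 2^{d(i+1)}\le t/s_i^d<2^{d(2i+3)}.
\end{equation}
Its \emph{capacity} $W(m)$ is the largest multiple of $s_i^d$ not exceeding $t$ if $m$ is terminal. Otherwise it is the largest multiple of $s_i^d$ not exceeding the sum of the capacities of the children of $m$.

\begin{lemma}\label{tree}
If $T$ is large enough, then $W(1)\gg\Phi(x)$ for all $x>T$. Moreover $W(m)\le t(1+\log t)$ for every node $m$.
\end{lemma}

\begin{proof}
The terminal nodes below or equal to $m$ are distinct multiples $mk\le x$, so $W(m)\le\sum_{k\le t}t/k$. This proves the second assertion.

Let $F(n)\le x$, and write $n=mk$, where $m$ is the longest prefix of $n$ lying in $\T(x)$. Then $k\le t$. Suppose that $m$ is not terminal. By \eqref{psi} and \eqref{sum1}, the case $P^+(k)\le E(t)$ accounts for $o(\Phi(x))$ integers $n$. If instead $p=P^+(k)>E(t)$, then $(m,p)$ is a step of $n$ which fails the last condition of \eqref{child}. It is therefore critical, and $F(k/p)\le t/p$. By Lemma \ref{count} and \eqref{sum2}, this case also accounts for $o(\Phi(x))$ integers. Hence
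$$\sum_{m\ \mathrm{terminal}}t\ge A(x,1)-o(\Phi(x)).$$
The capacity $W(1)$ equals this sum minus the rounding losses at all the nodes. The loss at $m$ is less than $s_i^d\le t2^{-i}$. By \eqref{level}, and by \eqref{sum1} with $\sqrt T$ in place of $T$, the total loss is $o(\Phi(x))$. Lemma \ref{count} completes the proof.
\end{proof}

For a node of level $i$ we abbreviate $E(t)$ to $E$. Since $\log E\asymp i^{4/3}$, any factor $e^{O(i\log i)}$ is $E^{o(1)}$ as $t\to\infty$. As $t>\sqrt T$, we can fix $T$, in terms of $d$ alone, so that all the exponents $o(1)$ of this kind below are as small as we need. If $mp$ is a child of $m$, of level $i'$, then \eqref{child} and \eqref{level} give
\begin{equation}\label{sizes}
s_i^d=tE^{o(1)},\qquad s_{i'}^d=(t/p)E^{o(1)},\qquad
\max\Big(\frac{s_{i'}}{s_i},\frac{p}{s_{i'}}\Big)\le E^{-1/d+o(1)}.
\end{equation}
In particular $i'<i$.

\subsection*{b) Distributing cubes along the tree}

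Put
$$S_j=V\cap\big([-2^{j+1},2^{j+1})^d\setminus[-2^j,2^j)^d\big),\qquad x_j=K2^{jd}j^\lambda.$$
By Lemma \ref{tree} and \eqref{level}, we can choose $K$, and then $j_0$, such that for $j\ge j_0$
$$x_j>T,\qquad 2^d\le x_{j+1}/x_j\le2^{d+1},\qquad s_{i(x_j)}\le2^j,$$
and $W(1)\ge\#S_j$ in $\T(x_j)$. We have $H(v)\asymp x_j$ on $S_j$.

Fix $j\ge j_0$ and $x=x_j$. The set $S_j$ is a disjoint union of cubes of level $i(x)$. We call them \emph{root cubes} and give them to the node $1$ of $\T(x)$.

Suppose that a nonterminal node $m$ has received a nonempty family of disjoint cubes of its own level, with at most $W(m)$ points in all. Then $m$ has children; let $i^*$ be the greatest of their levels. Cut each cube $Q$ of the family into cubes of level $i^*$, and set aside those which meet the boundary of $Q$. Now take the children $mp$ in order of nonincreasing level. For each one, cut the remaining cubes into cubes of its level $i'$, and give it $W(mp)/s_{i'}^d$ of them, or all of them if there are fewer. Since $\sum_pW(mp)\ge W(m)$, nothing remains at the end. The cubes handed out inside $Q$ are the \emph{children} of $Q$. They lie in $Q^\circ$ and, together with the cubes set aside, they partition $Q$.

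We continue down the tree, and do this for every $j\ge j_0$. A cube given to a node $m$ is called \emph{selected}, and $m$ is its \emph{address}. It inherits the parameters $x,t,i,E$ of that node. Two selected cubes are disjoint unless one is a descendant of the other.

For given $m$ and $i$, the condition $s_{i+1}^d\le x_j/m<s_{i+2}^d$ allows at most $i+2$ values of $j$. By Lemma \ref{tree} and \eqref{level}, each of them yields $\ll i^22^{2di}$ cubes of address $m$. Since $T$ is large,
\begin{equation}\label{few}
\text{at most $2^{3di}$ selected cubes have address $m$ and level $i$.}
\end{equation}

\subsection*{c) Encoding positions by primes}

For $a\in\Z$ and $k\ge1$, let $\rho\in[0,2^{k+1})$ be the residue of $\lfloor a/s_{k-1}\rfloor$ modulo $2^{k+1}$. The $k$-th \emph{digit} of $a$ is
$$\gamma_k(a)=\min(\rho,\,2^{k+1}-1-\rho)\in[0,2^k).$$
We call it \emph{extreme} if it equals $0$ or $2^k-1$. These are the digits of a mixed-radix reflected Gray code. They have three properties.
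\begin{itemize}
\item[(G1)] $\lfloor a/s_i\rfloor$ and $\gamma_1(a),\dots,\gamma_i(a)$ determine $a$. Indeed, $\lfloor a/s_k\rfloor$ and $\gamma_k(a)$ determine $\lfloor a/s_{k-1}\rfloor$.
\item[(G2)] The integers $a$ and $a+1$ differ in at most one digit. Indeed, $\gamma_k(a)=\gamma_k(a+1)$ if $s_{k-1}\nmid a+1$, and also, by the reflection, if $s_k\mid a+1$.
\item[(G3)] If $0\le h\le h'$ and $a\in s_{h'}\Z+[-s_h,s_h)$, then $\gamma_k(a)$ is extreme for $h<k\le h'$. Indeed, $\lfloor a/s_{k-1}\rfloor\equiv0$ or $-1\pmod{2^k}$.
\end{itemize}

For each $k\ge1$ we choose primes, called \emph{markers of index} $k$: the digit markers $q(\ell,k,c)$ ($1\le\ell\le d$, $0\le c<2^k$), and $2^{3dk}$ \emph{tags}. All markers are to be distinct. Split the primes $\ge5$ into three classes according to their rank modulo $3$. Use one class for the extreme digits, one for the other digits and one for the tags, each in order of increasing $k$. Chebyshev's bounds give
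\begin{equation}\label{markers}
q(\ell,k,c)\ll k2^k,\qquad q(\ell,k,c)\ll k^2\ \text{ if $c$ is extreme},
\end{equation}
and all markers of index at most $i$ are $e^{O(i)}$. By \eqref{few}, we can give each selected cube $Q$ of level $i$ a tag $\tau(Q)$ of index $i$, in such a way that $Q$ is determined by its address and its tag.

For $v=(v^{(1)},\dots,v^{(d)})$ put
$$G_i(v)=\prod_{\ell\le d}\ \prod_{k\le i}q\big(\ell,k,\gamma_k(v^{(\ell)})\big).$$
For $i'\le i$, the integer $G_{i'}(v)$ divides $G_i(v)$, and by \eqref{markers}
\begin{equation}\label{Gratio}
G_i(v)/G_{i'}(v)\le(s_i/s_{i'})^d\,e^{O(i\log i)}.
\end{equation}
If a coordinate of $v$ satisfies the hypothesis of (G3) with $h'\le i$, then
\begin{equation}\label{Gwall}
G_i(v)\le s_i^d\,(s_h/s_{h'})\,e^{O(i\log i)}.
\end{equation}
Finally, if $v$ belongs to a cell $X$, then by (G2)
\begin{equation}\label{Gcell}
G_i(X)/G_i(v)\text{ is a product of at most $d$ markers of index}\le i.
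\end{equation}

\subsection*{d) Construction of a draft}

\begin{lemma}\label{draft}
There is a draft $g$ with odd values, and there are points $v_k\in V$, defined for all large integers $k$, such that the numbers $b_k=g(v_k)$ are distinct and
$$H(v_k)\asymp k^2,\qquad b_k\le k^{1+o(1)},\qquad P^+(b_k)\le k^{o(1)}\qquad(k\to\infty).$$
\end{lemma}

\begin{proof}
The \emph{owner} of a point $v\in\bigcup_{j\ge j_0}S_j$ is the smallest selected cube whose interior contains $v$ or, if there is none, the root cube containing $v$. If the owner $Q$ has address $m$ and level $i$, put
$$g(v)=m\,3^i\,\tau(Q)\,G_i(v).$$
Put $g=1$ at the finitely many other points. We may ignore the cells containing one of those.

\smallskip
\emph{Size of the values.} Suppose that $v$ is owned by $Q$ and that $m$ is not terminal. If $v$ lies in a child $Q'$ of $Q$, of address $mp$ and level $i'$, then it lies on the boundary of $Q'$. We apply \eqref{Gwall} with $(h,h')=(0,i')$, and \eqref{sizes} gives
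\begin{equation}\label{wall}
p\,g(v)\le mt\,(p/s_{i'})E^{o(1)}\le xE^{-1/d+o(1)}.
\end{equation}
Otherwise $v$ lies in a cube which was set aside, and \eqref{Gwall} applies with $(h,h')=(i^*,i)$. Using \eqref{sizes} again, we have in both cases
\begin{equation}\label{value}
g(v)\le xE^{-1/d+o(1)}.
\end{equation}

\smallskip
\emph{Three types of cell.} Suppose that a cell $X$ meets the interior of a selected cube, and let $Q'$ be a smallest such cube. Then $X\subset Q'$. The points of $X\cap Q'^\circ$ are owned by $Q'$. The others are owned by the parent of $Q'$, or by $Q'$ itself if it is a root cube. If $X$ meets no such interior, all its points are owned by root cubes. So one of the following holds.
\begin{itemize}
\item[I.] The points of $X$ have a single owner $Q$.
\item[II.] They have two owners, a cube $Q$ and a child $Q'$ of $Q$, and $X\subset Q'$.
\item[III.] They have at most $2^d$ owners, all root cubes. These lie in $S_j\cup S_{j+1}$ for some $j$, so their levels differ by at most $1$. Let $Q$ be one of greatest level.
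\end{itemize}
In each case $m,x,t,i,E$ refer to $Q$, and $H(v)\asymp x$ on $X$.

\smallskip
\emph{Proof of} (D1). In type I with $m$ terminal, $i$ is bounded, so $g(X)\asymp g(v)\asymp m\le x$. In type I with $m$ nonterminal, and in type III, \eqref{Gratio} and \eqref{Gcell} give $g(X)/g(v)\le E^{o(1)}\le\sqrt x$ for all $v\in X$. Taking $v$ owned by $Q$, we get $g(X)\le x$ from \eqref{value}.

In type II, let $Q'$ have address $mp$ and level $i'$. Then
$$g(X)\ \text{ divides }\ mp\,3^i\,\tau(Q)\tau(Q')\,G_i(X).$$
If $v\in X$ is owned by $Q$, it follows that $g(X)/g(v)\le pE^{o(1)}$, and \eqref{wall} gives $g(X)\le x$. If $v$ is owned by $Q'$, then \eqref{Gratio}, \eqref{Gcell} and \eqref{sizes} give
$$g(X)/g(v)\le(s_i/s_{i'})^dE^{o(1)}=pE^{o(1)}.$$
Since $p\le\sqrt{t/E}$ by \eqref{child}, the ratio is at most $\sqrt x$ in both cases.

\smallskip
\emph{Proof of} (D2). The prime $3$ and the markers of index at most $i$ are less than $E(s_i^d)$. The prime factors of $m$, and $p$ in type II, exceed $E(t)\ge E(s_i^d)$. Hence $g(X)$ is odd, and it can be decoded as follows.

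The exponent of $3$ is $i$. The part of $g(X)$ composed of primes greater than $E(s_i^d)$ is $m$ or $mp$, and in the second case $p$ is its least prime factor. This leaves at most two choices for $m$. The remaining part contains at most $2^d$ tags, one of which is $\tau(Q)$. So there are $O(1)$ choices for $Q$. Let $v\in X$ be owned by $Q$. The product of the digit markers in the remaining part is a multiple of $G_i(v)$ and a divisor of $G_i(X)$. By \eqref{Gcell} and (G1), this leaves at most $2^d$ choices for $v\in Q$. Finally, $v$ belongs to $O(1)$ cells.

\smallskip
\emph{The points $v_k$.} For each large $j$ choose a root cube $Q\subset S_j$, so that $t=x=x_j$. Let $h$ be least with $s_h^d\ge\sqrt{x_{j+1}}$. Then $s_h^d=\sqrt x\,E^{o(1)}$, whereas $s_{i^*}^d\ge\sqrt x\,E^{1/2+o(1)}$ by \eqref{child} and \eqref{sizes}. So $h\le i^*$. The cube $C_j$ of level $h$ with the same lowest corner as $Q$ therefore lies in a cube which was set aside, and its points are owned by $Q$. By (G3), all digits of index in $(h,i]$ of all their coordinates are extreme. Hence
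$$g(v)\le s_h^dE^{o(1)}=x^{1/2+o(1)},\qquad P^+(g(v))\le e^{O(i)}=x^{o(1)}\qquad(v\in C_j).$$
For $\sqrt{x_j}<k\le\sqrt{x_{j+1}}$, choose distinct points $v_k\in C_j$. Their owners have address $1$, so the tag in $b_k$ determines the owner, and the digit markers then determine $v_k$. The $b_k$ are thus distinct.
\end{proof}

\subsection*{e) A place for every integer}

\begin{lemma}\label{place}
There are a draft $g_1$ and distinct points $u_k\in V$ \textup{(}$k\ge1$\textup{)} such that $k\mid g_1(u_k)$ and $H(u_k)\asymp k^2$.
\end{lemma}

\begin{proof}
Take $k_0$ large, so that in particular $b_k\le k^{11/10}$ and $P^+(b_k)\le k^{1/10}$ for $k\ge k_0$. Let $e_k$ be the greatest divisor of $b_k$ not exceeding $k$. Either $e_k=b_k$ or $e_k>k^{9/10}$, so $b_k/e_k\le k^{1/5}$.

For $k\ge k_0$ we choose inductively an odd integer $a_k\le30k$ with a prime factor $\pi_k\in(k^{3/5},k^{4/5}]$, such that each of the four sequences
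$$a_k,\qquad e_ka_k,\qquad\text{the odd part of }ka_k,\qquad e_k\pi_k$$
has distinct terms. An integer $\le30k$ has at most one prime factor in this interval. By Mertens' theorem there are therefore $(15\log\frac43+o(1))k>4k$ candidates for $a_k$. Each of the first three conditions excludes fewer than $k$ of them. If $e_k\pi_k=e_l\pi_l$ with $k_0\le l<k$, comparing greatest prime factors gives $\pi_k=\pi_l$ and $e_k=e_l$. At most $k^{1/5}$ such indices $l$ have $e_l=e_k$, because the corresponding $b_l$ are distinct multiples of $e_k$ not exceeding $e_kk^{1/5}$. So the fourth condition excludes at most $k^{1/5}\cdot30k^{2/5}<k$ candidates, and the choice is possible. The numbers $b_k\pi_k$ are also distinct, since $\pi_k=P^+(b_k\pi_k)$.

Consider the six integers, numbered from $0$ to $5$,
\begin{equation}\label{six}
ka_k,\quad a_k,\quad e_ka_k,\quad e_k\pi_k,\quad b_k\pi_k,\quad b_k.
\end{equation}
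They are $O(k^2)$. Of any two consecutive ones, one divides the other, with quotient $O(k)$. In each of the six positions, the odd part determines $k$.

For $k\ge k_0$ let $u_k=11v_k+(5,\dots,5)$. If $|w-u_k|\le5$, that is, if $\lfloor w/11\rfloor=v_k$, let $g_1(w)$ be the term of \eqref{six} with number $|w-u_k|$. At all other points put $g_1(w)=g(\lfloor w/11\rfloor)$. The latter formula also holds when $|w-u_k|=5$.

Suppose that a cell $X$ contains a point within distance $4$ of some $u_k$. Then $g_1$ takes at most two values on $X$, and they are consecutive terms of \eqref{six}. Since $H\asymp k^2$ on $X$, and there are $O(1)$ such cells for each $k$, these cells satisfy (D1) and (D2). For any other cell $X$, the set $X'=\{\lfloor w/11\rfloor:w\in X\}$ is a cell and $g_1(X)=g(X')$. Each $X'$ arises $O(1)$ times, and $H(\lfloor w/11\rfloor)\asymp H(w)$. Hence $g_1$ is a draft.

For the finitely many $k<k_0$, choose further distinct points $u_k$ and multiply $g_1(u_k)$ by $k$.
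\end{proof}

\subsection*{f) From the draft to a bijection}

Let $g_2(v)=2^{\nu(v)}g_1(v)$, where $\nu(v)\ge0$ is the least integer for which $g_2(v)\ge\sqrt{H(v)}$. Given a cell $X$, choose $u\in X$ with $\nu(u)$ maximal. Then $g_2(X)$ divides $2^{\nu(u)}g_1(X)$, and either $\nu(u)=0$ or $2^{\nu(u)}<2\sqrt{H(u)}/g_1(u)$. The two parts of (D1) therefore give
\begin{equation}\label{padded}
\sqrt{H(v)}\le g_2(X)\ll H(v)\qquad(v\in X).
\end{equation}
The odd part of $g_2(X)$ is that of $g_1(X)$.

Put $J=(r+1)^d$ and $L=2r(J+1)+1$. Number the residue classes of $\Z^d$ modulo $r+1$ from $1$ to $J$, and let $\chi(w)$ be the number of the class of $w$. For $w\in V$, the set
$$X(w)=\{\lfloor u/L\rfloor:u\in V,\ |u-w|\le r\chi(w)\}$$
is a cell containing $\lfloor w/L\rfloor$. By (D2), there is an integer $M$ such that at most $M$ points $w$ give the same odd part of $g_2(X(w))$. We can thus choose successively integers $\mu(w)\in[M\chi(w),M\chi(w)+M)$ so that
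$$f_0(w)=2^{\mu(w)}g_2(X(w))$$
is injective. By \eqref{padded}, $\sqrt{H(w)}\ll f_0(w)\ll H(w)$.

If $0<|w-w'|\le r$, then $\chi(w)\ne\chi(w')$, say $\chi(w)<\chi(w')$. It follows that $X(w)\subset X(w')$ and $\mu(w)<\mu(w')$, so $f_0(w)\mid f_0(w')$. Only surjectivity is now missing.

Let $z_k=Lu_k+r(J+1)(1,\dots,1)$. These points are at mutual distances greater than $r$, and $H(z_k)\asymp k^2$. If $|w-z_k|\le r$, then $X(w)=\{u_k\}$, so $k\mid f_0(w)$. We may therefore replace $f_0(z_k)$ by $k$, for any set of indices $k$, and keep both the divisibility property and the two bounds.

We choose this set as in the proof of the Cantor--Bernstein theorem. Let $\mathcal M$ be the smallest subset of $\N^*$ which contains $\N^*\setminus f_0(V)$ and is stable under $k\mapsto f_0(z_k)$. Then
$$\mathcal M=(\N^*\setminus f_0(V))\cup\{f_0(z_k):k\in\mathcal M\},$$
so $f_0$ maps $V\setminus\{z_k:k\in\mathcal M\}$ bijectively onto $\N^*\setminus\mathcal M$. Put $f(z_k)=k$ for $k\in\mathcal M$, and $f=f_0$ elsewhere. Then $f$ is a bijection with all the required properties. This proves Theorems 1 and 2.

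\section{Proof of Theorem 3}

We first show that a slight relaxation of the condition $F(n)\le x$ does not affect Lemma \ref{count}. Let $B(x,z)$ be the number of $n\le x/z$ all of whose steps $(m,p)$ satisfy $mp^{d+1}\le xE(x/m)$.

\begin{lemma}\label{relaxed}
For $x,z\ge1$ we have $B(x,z)\ll\Phi(x)/\Phi(z)$.
\end{lemma}

\begin{proof}
Fix $T$ so large that the sum in \eqref{sum2} is at most $\Phi(x)/2$ for all $x\ge1$. Let $n$ be counted by $B(x,z)$. If no step of $n$ satisfies both $mp^{d+1}>x$ and $x/m>T$, then $n$ is counted by $A(xE(T),zE(T))$. Otherwise the first such step $(m,p)$ has $F(m)\le x$. It is therefore critical, and $n/(mp)$ is counted by $B(x/(mp),z)$. By Lemma \ref{count}, there is a constant $C$ with
$$B(x,z)\le C\,\frac{\Phi(x)}{\Phi(z)}+\sum_{(m,p)\ \mathrm{critical}}B\Big(\frac{x}{mp},z\Big).$$
Induction on $\lfloor x\rfloor$ gives $B(x,z)\le2C\Phi(x)/\Phi(z)$.
\end{proof}

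We also need a consequence of the edge-isoperimetric inequality of Bollob\'as and Leader \cite{BL}. Let $U\subset\{1,\dots,R\}^d$, and let $\partial(U)$ be the number of pairs of neighbours in this grid with exactly one point in $U$. Then
\begin{equation}\label{iso}
\partial(U)\gg(\#U)^{1-1/d}\qquad(0<\#U\le R^d/2).
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Let $x$ be the maximum of $[f(u),f(v)]$ over all pairs of neighbours. All values of $f$ are at most $x$, so $x\ge R^d$, and it suffices to prove that $R^d\ll\Phi(x)$. We may assume that $R^d>2x^{d/(d+1)}$. Put
$$N(z)=\#\{v:f(v)\le x/z\},\qquad \Delta=\sup_{z\ge1}\frac{zN(z)}{(\log3z)^{2\lambda}}.$$
The supremum is finite because $N(z)=0$ for $z>x$.

Let $y\ge2$ be a power of $2$. Call $v$ \emph{$y$-bad} if $f(v)$ has a step $(m,p)$ with
$$y\le p<2y,\qquad mp^{d+1}>xE(x/m).$$
Partition the grid into classes according to the part of $f(v)$ composed of primes $\ge y$, counted with multiplicity. If two neighbours lie in different classes, some prime $\ge y$ has different exponents in their values, so one of the values is at most $x/y$. Hence $\sum_U\partial(U)\le4dN(y)$, the sum being over all classes.

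Let $U$ be the class of a $y$-bad point, with step $(m,p)$ as above. All values of $f$ on $U$ are multiples of $mp$, and $x/m\ge p\ge y$. Thus
$$\#U\le\frac{x}{mp}<\frac{p^d}{E(x/m)}\le\frac{(2y)^d}{E(y)}.$$
Also $\#U\le\min(x/p,p^d)\le x^{d/(d+1)}<R^d/2$. So \eqref{iso} gives $\#U\ll yE(y)^{-1/d}\partial(U)$. Summing over these classes, we find that the number of $y$-bad points is
$$\ll yE(y)^{-1/d}N(y)\le\Delta\,(\log3y)^{2\lambda}E(y)^{-1/d}.$$
The number of points which are $y$-bad for some $y\ge Y$ is therefore $\ll\Delta E(Y)^{-1/(2d)}$.

Given $z\ge1$, we can choose a power of two $Y\ge2$, with $\log Y\ll(\log3z)^{3/2}$, for which this number is at most $\Delta/(2z)$. At any other point $v$, each step of $f(v)$ satisfies $mp^{d+1}\le xE(x/m)$, or has $p<Y$ and hence $mp^{d+1}\le xY^d$. By Lemma \ref{relaxed},
$$N(z)\le\frac{\Delta}{2z}+B(xY^d,zY^d)\le\frac{\Delta}{2z}+O\Big(\frac{\Phi(x)}{z}(\log3z)^{3\lambda/2}\Big).$$
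It follows that $\Delta\le\Delta/2+O(\Phi(x))$. Hence $R^d=N(1)\ll\Delta\ll\Phi(x)$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Here the implied constants may depend on $f$. Let $p$ be a large prime and $u=f^{-1}(p)$, so that $|u|\to\infty$ with $p$. It suffices to find a point $v$ with $f(v)\ll\sqrt{H(u)}$ in the box $\{v\in V:|v-u|\le|u|/2\}$, on which $H(v)\asymp H(u)$.

If $p\le\sqrt{H(u)}$, take $v=u$. Otherwise, note that the box is connected and has $\gg|u|^d$ points, while only $O(H(u)/p)=o(|u|^d)$ of them carry a multiple of $p$. It therefore contains neighbours $v,w$ with $p\mid f(w)$ and $p\nmid f(v)$. Then $f(v)$ divides $f(w)/p$, and so $f(v)\ll H(u)/p\le\sqrt{H(u)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} B. \textsc{Bollob\'as} and I. \textsc{Leader}, \textit{Edge-isoperimetric inequalities in the grid}, Combinatorica 11 (1991), 299--314.

\bibitem{CJ} Y.-G. \textsc{Chen} and C.-S. \textsc{Ji}, \textit{The permutation of integers with small least common multiple of two subsequent terms}, Acta Math. Hungar. 132 (2011), 307--309.

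\bibitem{EFH} P. \textsc{Erd\H{o}s}, R. \textsc{Freud} and N. \textsc{Hegyv\'ari}, \textit{Arithmetical properties of permutations of integers}, Acta Math. Hungar. 41 (1983), 169--176.

\bibitem{MS} P. \textsc{Mazet} and E. \textsc{Saias}, \textit{\'Etude du graphe divisoriel 4}, Ann. Fac. Sci. Toulouse Math. (6) 29 (2020), 971--975; arXiv:1803.10073.

\bibitem{EDD1} E. \textsc{Saias}, \textit{Entiers \`a diviseurs denses 1}, J. Number Theory 62 (1997), 163--191.

\bibitem{AEDD} E. \textsc{Saias}, \textit{Applications des entiers \`a diviseurs denses}, Acta Arith. 83 (1998), 225--240.

\bibitem{EGD5} E. \textsc{Saias}, \textit{\'Etude du graphe divisoriel 5}, J. Th\'eor. Nombres Bordeaux 36 (2024), 175--214; arXiv:2107.03855.

\bibitem{SW} G. \textsc{Sarajian} and A. \textsc{Weingartner}, \textit{An extension of smooth numbers: multiple dense divisibility}, arXiv:2504.02699 (2025).

\bibitem{TEN} G. \textsc{Tenenbaum}, \textit{Sur un probl\`eme de crible et ses applications, 2. Corrigendum et \'etude du graphe divisoriel}, Ann. Sci. \'Ecole Norm. Sup. (4) 28 (1995), 115--127.

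\bibitem{TENB} G. \textsc{Tenenbaum}, \textit{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.

\end{thebibliography}
\end{document}
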